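# Groundwater Piracy on a Seepage Face: Range, Capture Width, and Channel Spacing

Claude

*Autonomous unpublished manuscript*

## Abstract

Channels cut into a seeping slope compete for groundwater, and the range of this competition governs their spacing. Schorghofer, Jensen, Kudrolli & Rothman (2004) argued that the range grows in proportion to channel length. We analyse their model, three-dimensional Darcy flow with a free water table, without assuming hydrostatic pressure. For shallow channels on a gentle slope, the range is instead limited by $R=\sqrt{2hd}/s$, where $h$ is the aquifer thickness, $d$ the channel depth and $s$ the slope. Slightly beyond this distance the seepage face stays saturated, however long the channel. We prove that the flow converges to a planar obstacle problem, and solve that problem exactly for one channel of any length and for any array of long channels. This determines the unknown constant in their law for the capture width and tells when a channel is dried by its neighbours. For a broad class of erosion laws, competing channels in a stable array are spaced at a distance comparable to $R$.

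## 1. Introduction

Water that leaks from a slope often carves a row of nearly parallel channels, on beaches as well as in valley networks. Each channel lowers the water table around it and so takes water from its neighbours (Wentworth 1928; Dunne 1980). How far this piracy reaches is therefore central to the spacing of the channels.

Schorghofer et al. (2004), hereafter SJKR, posed the question for a permeable wedge with a free water table. From simulations and a scaling argument they proposed three things. The water table responds over a width proportional to the channel length $\ell$. The channel collects water from a width $\mathcal W=c\,\ell$, with an undetermined geometric constant $c$. The spacing is proportional to $\mathcal W$.

Later work established erosion thresholds and the evolution of channel cross-sections (Lobkovsky et al. 2004, 2007), and the linear stability of a seeping scarp (Pornprommin & Izumi 2010). Theories of network growth use the hydrostatic Dupuit approximation, with streams as boundaries of a buried water table (Abrams et al. 2009; Petroff et al. 2011). They do not treat a channel surrounded by a seepage face. There the difficulty is that the channel dries a part of the surface which is not known in advance.

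The closest work comes from drainage theory. Hooghoudt (1940) related the spacing of drains to their depth and the rainfall, and de Vries (1976) applied such a balance to streams. Luijendijk (2022) simulated groundwater capture between incising streams in a cross-section. Our length $2R$ is Hooghoudt's spacing with the rainfall replaced by the natural seepage rate of the slope. These are hydrostatic models of infinitely long channels. The hydrostatic assumption can fail for seepage areas, as Bresciani, Davy & de Dreuzy (2014) showed by comparison with full-depth solutions.

Here we work with the three-dimensional equations. To our knowledge, the finite range, the convergence theorem, the capture law for finite length and the bounds on stable spacing are new. Section 2 sets up the flow problem, §3 determines the piracy, and §4 discusses capture width and spacing. Conclusions are drawn in §5.

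## 2. Flow beneath a Seepage Face

### 2.1 Governing Equation

Let $x$ run along the contours, $y$ inland from the toe, and $z$ upward. Before incision the ground is the wedge
$$\Omega_0=\{|x|<X,\ 0<y<Y,\ 0<z<sy\},\qquad 0<s<1 .$$
The base and side walls are impermeable. A reservoir of level $H\le sY$ stands at $y=Y$. Channels lower the surface by at most $d$ and stay clear of the base and the reservoir. They leave a Lipschitz domain $\Omega$ with upper surface $\Gamma$. As in SJKR, capillarity and the depth of running water are neglected.

The velocity is $-k(\nabla p+\chi e_z)$. Here $k$ is the seepage coefficient, $p\ge0$ is the pressure head, and $\chi\in[0,1]$ equals 1 wherever $p>0$. We use the standard weak form of this free-boundary problem, for which solutions exist and $p$ is continuous inside $\Omega$ (Brezis, Kinderlehrer & Stampacchia 1978; Alt 1979). Thus $p\in H^1(\Omega)$, $p=0$ on $\Gamma$, $p=(H-z)_+$ at $y=Y$, and
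$$\int_\Omega(\nabla p+\chi e_z)\cdot\nabla\xi\le0 \tag{2.1}$$
for all $\xi\in H^1(\Omega)$ that vanish at $y=Y$ and are non-negative on $\Gamma$. Our results hold for every solution.

For smooth $\xi$ vanishing near $y=Y$, the left side of (2.1) equals $-\int\xi\,d\mu$ for a measure $\mu\ge0$ on $\Gamma$. The outflow is $k\mu$. Its total over the floor and walls of a channel is the discharge $q$ of that channel. We extend $p$ and $\chi$ by zero into the channels.

### 2.2 Comparison Method; Planar Sloped Surface

A saturated wedge without channels has the exact solution $p_0=sy-z$. Water moves horizontally at speed $ks$ and seeps out at the rate $ks^2$ per unit area. In Dupuit's theory the seepage face ends at the *exit line*
$$y=L=Y-\sqrt{Y^2-H^2/s^2}.$$
We measure the effect of the channels by the pressure deficit $\psi=p_0-p$. Bounds on $\psi$ follow from a comparison argument of a kind familiar in the dam problem (cf. Carrillo & Chipot 1982).

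**Lemma 1.** *Let $\Omega'$ be $\Omega$, or the part of $\Omega$ above an ellipse in the base. Let $\Phi\in H^1(\Omega')$ be harmonic and put $P=\Phi-z$. Wherever $P>0$, suppose that $\Phi$ has no flux through the base and side walls and that $|\nabla\Phi|^2>\Phi_z$. If $P\le p$ on the rest of $\partial\Omega'$, then $P\le p$ in $\Omega'$.*

*Proof.* Put $\xi=(P-p)_+$ in $\Omega'$ and $\xi=0$ elsewhere. Both $\pm\xi$ are admissible in (2.1), and $\int\nabla\Phi\cdot\nabla\xi=0$. Subtraction gives
$$\int\big[|\nabla\xi|^2+(1-\chi)\xi_z\big]=0 .$$
Where $p>0$, the integrand is $|\nabla\xi|^2$. Where $p=0<P$, it is $\chi|\nabla P|^2+(1-\chi)(|\nabla\Phi|^2-\Phi_z)$, which is positive. Hence $\nabla\xi=0$, and so $\xi=0$. ∎

**Lemma 2.** *Everywhere $\psi\ge0$. If $y_1\le L$ and $h_1=sy_1-d>0$, then*
$$\psi\le d+s^2h_1+\frac{s^2(y-y_1)^2}{2h_1}\qquad\text{for } y\ge y_1. \tag{2.2}$$
*In particular, $\psi\le d+s^3y$ for $y\le L$.*

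*Proof.* For $\xi=(p-p_0)_+$ there is equality in (2.1). Also $\nabla p_0+e_z=se_y$ and $\int\xi_y=0$. Hence $\int|\nabla\xi|^2=0$, so $\psi\ge0$.

For the upper bound we use Kozeny's parabolic flow (Polubarinova-Kochina 1962),
$$\Phi+i\Theta=[2Q(y-y_f+iz)]^{1/2},\qquad Q=sh_1,\quad y_f=y_1-\frac{h_1(1-s^2)}{2s}.$$
Here $P=\Phi(1-\Theta/Q)$. Where $P>0$ we have $\Theta<Q$, so that
$$|\nabla\Phi|^2-\Phi_z=\frac{Q(Q-\Theta)}{\Phi^2+\Theta^2}>0,\qquad z<\Phi<h_K(y),$$
with $h_K^2=h_1^2+2sh_1(y-y_1)$. The parabola $z=h_K$ lies below its tangent $z=sy-d$, so $P\le0$ on $\Gamma$ and in the channels. At the reservoir, $h_K^2\le s^2y_1(2Y-y_1)\le H^2$. On the base, $P>0$ only for $y>y_f$, where $\Phi_z=0$.

Lemma 1 therefore gives $\psi\le sy-\Phi$. For $y\ge y_1$,
$$\Phi\ge(h_K^2-Q^2)^{1/2}\ge h_K-s^2h_1,\qquad h_K\ge sy-d-\frac{s^2(y-y_1)^2}{2h_1},$$
which proves (2.2). The last statement follows by taking $y_1=y$, or from $\psi\le p_0$ if $sy\le d$. ∎

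### 2.3 Mass and Energy Balance

Let $\zeta(x,y)\ge0$ be smooth, with compact support inside the base. Let $\delta(x,y)$ be the length of the vertical column of $\Omega_0$ on which $p=0$. This is the depth of the water table below the original surface.

Subtracting the weak equations for $p_0$ and $p$ gives
$$\int_{\Omega_0}\big(\nabla\psi+(1-\chi)e_z\big)\cdot\nabla\xi=\int\xi\,d\mu-s^2\iint\xi|_{z=sy}\,dx\,dy .$$
Since $\psi=0$ on $z=sy$, the choice $\xi=\zeta$ yields
$$\int\zeta\,d\mu=s^2\iint\zeta-\int_{\Omega_0}\psi\,\Delta\zeta . \tag{2.3}$$
This is a form of Charny's depth-integrated identity (see Hunt 1970).

Next take $\xi=\zeta\psi$. This is legitimate because $\zeta p_0$ is smooth and $\zeta p$ vanishes on $\Gamma$. Where $p=0$ we have $|\nabla\psi|^2+(1-\chi)\psi_z=s^2+\chi\ge s^2$. Therefore
$$\int\zeta p_0\,d\mu\ \ge\int_{p>0}\zeta|\nabla\psi|^2+s^2\iint\zeta\delta-\frac12\int_{\Omega_0}\psi^2\Delta\zeta . \tag{2.4}$$

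## 3. Groundwater Piracy

Fix a point $(x_0,y_0)$ with $y_0<L$, and put
$$h=sy_0,\qquad R=\frac{\sqrt{2hd}}{s}. \tag{3.1}$$

### 3.1 Finite Range

The first result involves no limit. It holds for channels of any number, shape and length.

**Theorem 1.** *Suppose that $\varepsilon=(d/h+s^2)^{1/3}<1/5$ and $(1+\varepsilon)y_0\le L$. Put*
$$r^2=\frac{R^2+2h^2}{1-5\varepsilon}.$$
*If no channel or side wall enters the rectangle $|x-x_0|\le r$, $|y-y_0|\le\varepsilon y_0$, then the ground at $(x_0,y_0)$ is saturated up to the surface.*

*Proof.* Let $\bar d=(1+\varepsilon)\varepsilon^3h$, and define
$$A=\bar d\left[\frac{(x-x_0)^2}{r^2}+\frac{(y-y_0)^2}{\varepsilon^2y_0^2}\right],\qquad \Phi=sy-A-\frac\kappa2(s^2y^2-z^2),$$
with $\kappa=\Delta A/(1-s^2)$. Then $\Phi$ is harmonic and $\Phi_z=0$ on the base. We apply Lemma 1 above the ellipse $A<\bar d$. On the surface, $P=-A\le0$. On the lateral boundary, $P\le p_0-\bar d\le p$ by Lemma 2.

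Since $R^2+2h^2=2\varepsilon^3y_0^2$ and $s^2\le\varepsilon^3$,
$$\Phi_z\le\kappa(1+\varepsilon)h=s^2\,\frac{(1+\varepsilon)^2(1-3\varepsilon)}{1-s^2}<s^2(1-\varepsilon-5\varepsilon^2),$$
$$\Phi_y\ge s\,[1-2(1+\varepsilon)\varepsilon^2-\varepsilon^3]\ge s(1-3\varepsilon^2).$$
Thus $\Phi_y^2>\Phi_z$, and the lemma applies. Above $(x_0,y_0)$ it gives $p\ge(h-z)[1-\kappa(h+z)/2]$, which is positive for $z<h$. ∎

### 3.2 Reduction to a Planar Problem

We now consider shallow channels on a gentle slope, meaning a sequence of configurations in which
$$\frac dh\to0,\qquad \frac hR\log\frac hd\to0 . \tag{3.2}$$
In this limit $r/R\to1$. We assume that the distances from $(x_0,y_0)$ to the exit line and the side walls are large compared with $R$. The same then holds for the toe, because $y_0/R=\sqrt{h/2d}$.

The channels run parallel to the $y$-axis and have rectangular cross-sections. Channel $j$ has width $b_j$ and depth $d_j$, with $d\le b_j\ll R$ and $d_j/d\to g_j\in(0,1]$. Measure horizontal position from $(x_0,y_0)$ in units of $R$. We assume that the channels then converge to a locally finite family of disjoint closed segments, half-lines or lines $I_j$. Put $g=g_j$ on $I_j$ and $g=0$ elsewhere.

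The limit will be the obstacle problem
$$u\ge g,\qquad m:=2-\Delta u\ge0,\qquad u=g\quad m\text{-almost everywhere}, \tag{3.3}$$
for bounded $u\in H^1_{\rm loc}(\mathbb R^2)$. As usual, $u$ denotes the quasi-continuous representative, and $u\ge g$ is required outside a set of zero capacity. We use two standard facts. A measure in $H^{-1}_{\rm loc}$, such as $m$, does not charge sets of zero capacity. An inequality for the trace of $u$ on a segment holds there outside such a set.

**Theorem 2.** *Problem (3.3) has a unique solution. In the limit (3.2), $\delta/d\to u$ in $L^2_{\rm loc}$, and the horizontal distribution of $\mu/hd$ converges weakly to $m$. The part that enters channel $j$ converges to the restriction of $m$ to $I_j$. In particular, if $I_j$ is bounded, then $q_j/(khd)\to m(I_j)$.*

*Proof.* **Compactness.** Scale $z$ by $h$, the quantities $\psi,\delta,p_0$ by $d$, and $\mu$ by $hd$. Denote the scaled quantities by hats. Since $s^2h/d=2h^2/R^2\to0$, Lemma 2 gives $0\le\hat\psi\le1+o(1)$ locally. By (2.3), $\hat\mu$ is locally bounded. Inequality (2.4) becomes
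$$\int\zeta\hat p_0\,d\hat\mu\ge\int_{p>0}\zeta\Big(\hat\psi_x^2+\hat\psi_y^2+\frac{R^2}{h^2}\hat\psi_z^2\Big)+2\iint\zeta\hat\delta-\frac12\int\hat\psi^2\Delta\zeta . \tag{3.4}$$
The left side is bounded because $\hat p_0\le1$ on $\Gamma$. So the first integral on the right is bounded as well.

Where $p=0$ we have $p_0=\psi<2d$. Thus all ground more than $2d$ below the original surface is saturated. That surface tends to $\hat z=1$. Along a subsequence, $\hat\psi$ therefore converges weakly in $H^1$ and strongly in $L^2$ on compact subsets of $\{0\le\hat z<1\}$. By (3.4) the limit $u$ is independent of $z$, and $0\le u\le1$.

In unscaled variables, $\psi_z=-1$ where $p=0$. At depths greater than $2d$, it follows that
$$\psi=\delta-\int_z^{sy}\mathbf 1_{p>0}\,\psi_z\,dz'. \tag{3.5}$$
With (3.4), this gives $\hat\delta\to u$ in $L^2_{\rm loc}$. Equation (2.3) gives $\hat\mu\to m=2-\Delta u$.

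Pass to a further subsequence along which $\hat p_0\hat\mu$ converges to a measure $\nu$. Lower semicontinuity in (3.4) yields
$$\int\zeta\,d\nu\ge\iint\Big(\zeta|\nabla u|^2+2\zeta u-\tfrac12u^2\Delta\zeta\Big)=\int\zeta u\,dm . \tag{3.6}$$

**A narrow channel drains the full depth.** We show that $u\ge g$, working in unscaled variables. In a cross-section of channel $j$, let $E(y)$ be the integral of $|\nabla\psi|^2$ over the saturated ground within a horizontal distance $h$ of the axis. By (3.4), the mean of $E$ over any reach of length proportional to $R$ is $O(d^2h/R)$.

Let $B_i$ be the square of side $2^id$ centred under the axis, between the depths $2\cdot2^id$ and $3\cdot2^id$. Take $i=0,\dots,N$, where $h/16<2^Nd\le h/8$. Above $B_0$ we have $\delta\ge d_j$. By (3.5) and the Cauchy–Schwarz inequality, the mean of $\psi$ over $B_0$ is at least $d_j-\sqrt{3E}$.

Each pair $B_i,B_{i+1}$ lies in a saturated rectangle of fixed shape, and these rectangles have bounded overlap. Apply Poincaré's inequality in each rectangle, and the Cauchy–Schwarz inequality to the sum. The result is
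$$\text{mean of }\psi\text{ over }B_N\ \ge\ d_j-C\sqrt{E\log(h/d)} .$$
By (3.2), the last term is $o(d)$ on average over the reach.

In scaled variables, $B_N$ has vanishing width and a height of at least $1/16$. Since $\hat\psi\to u$ in $L^2$ and $\hat\psi_x$ is bounded in $L^2$, these averages converge to the corresponding averages of the trace of $u$. Hence $u\ge g_j$ on $I_j$.

**Identification of the limit.** Let $m_j$ be a subsequential limit of the part of $\hat\mu$ in channel $j$. It is supported on $I_j$, and $m_j\le m$. Now $p_0\le d_j$ in channel $j$, while $p_0=0$ on the uncut surface. With (3.6), we obtain
$$gm\le um\le\nu\le\sum_jg_jm_j\le gm .$$
All of these must be equalities. Thus $u$ solves (3.3), and $m_j$ is the restriction of $m$ to $I_j$.

**Uniqueness.** Let $u_1,u_2$ be solutions and put $v=(u_1-u_2)_+$. Then $v=0$ almost everywhere for the measure $2-\Delta u_1$. Testing the difference of the two equations with $\zeta^2v$ gives
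$$\iint\zeta^2|\nabla v|^2\le4\iint v^2|\nabla\zeta|^2 .$$
Because $v$ is bounded, logarithmic cut-offs show that it is constant. A positive constant would force $\Delta u_1=2$ everywhere, which is impossible for a bounded function. So $u_1\le u_2$, and by symmetry $u_1=u_2$. The whole sequence therefore converges. ∎

### 3.3 One Channel of Any Length

In this subsection, all sums run over odd $n\ge1$. For $T>0$, define
$$S(T)=\sum\frac1{\sinh^2nT},\qquad a^2=-\frac{2}{(TS)'},\quad a>0 .$$
The derivative $(TS)'$ is negative term by term.

**Theorem 3.** *In the limit (3.2), an isolated channel of depth $d$ and length $\ell=\Lambda R$ has discharge $q\sim khd\,F$. The limiting zone of lowered water table has half-width $\beta R$. These quantities are given parametrically by*
$$\Lambda=2aS,\qquad F=-\pi a^2S',\qquad \beta=a\sum\frac{(-1)^{(n-1)/2}}{\sinh nT}. \tag{3.7}$$
*As $\Lambda\to\infty$, we have $\beta\to1$ and, up to exponentially small terms,*
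$$F=4\Lambda+\frac8\pi . \tag{3.8}$$
*As $\Lambda\to0$, we have $F\sim2\pi/\log(1/\Lambda)$ and $\beta\sim[\log(1/\Lambda)]^{-1/2}$.*

*Proof.* We construct the solution of (3.3). Let $\omega=\tau+i\theta$ range over the annulus $0<\tau<T$, with $\theta$ taken modulo $2\pi$. Set
$$y+ix=Z(\omega)=a\sum\frac{\cosh n\omega}{\sinh^2nT},\qquad f(\omega)=-2a\sum\frac{\sinh n(T-\omega)}{\sinh nT}.$$

First, $Z$ is one-to-one. On $\tau=T$ we have $x=a\sum\sin n\theta/\sinh nT$. This is a positive multiple of the Fourier series of the Jacobi function $\operatorname{sn}(2K\theta/\pi)$ with nome $e^{-2T}$. It is positive for $0<\theta<\pi$ and increasing for $|\theta|<\pi/2$. On $\tau=0$ we have $x=0$. The maximum principle now gives $x>0$ for $0<\theta<\pi$, and $\operatorname{Re}Z'=x_\theta>0$ in the rectangle $|\theta|<\pi/2$. Hence $Z$ is injective on this convex set.

By the Cauchy–Riemann equations, $y$ increases with $\tau$ in the rectangle. It decreases from $aS$ to $0$ along $\tau=0$, $0\le\theta\le\pi/2$. So the rectangle maps into $y>0$, and the other half of the annulus follows from $Z(\omega+i\pi)=-Z(\omega)$. The full image is the region between the segment $x=0$, $|y|\le aS$ and a closed curve of half-width $\beta$.

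In this region define $u=x^2+\operatorname{Re}\int f\,dZ$. Then
$$\Delta u=2,\qquad u_y=\operatorname{Re}f,\qquad u_x=2x-\operatorname{Im}f .$$
On the outer curve $f=2ix$, so $\nabla u=0$ there. Thus $u$ is single-valued, and we may take $u=0$ on and outside that curve.

Next, rewrite $f$ as
$$f=-\frac a{\sinh\omega}+2a\sum(\coth nT-1)\sinh n\omega .$$
This is imaginary on $\tau=0$, and its poles cancel against the zeros of $Z'$. So $u\in H^1$, and $u$ takes a constant value $u_0$ on the segment.

On the boundary of the rectangle, $\operatorname{Re}f$ vanishes except at the pole, near which $f\approx-a/\omega$. Hence $u_y<0$ for $y>0$, and by symmetry $u>0$ throughout the region. Since $u$ is subharmonic there, $u\le u_0$. It follows that $m\ge0$ on the segment.

The level curve $\tau$ encloses the area
$$\mathcal A(\tau)=\frac{\pi a^2}2\sum\frac{n\sinh2n\tau}{\sinh^4nT}.$$
The mass of $m$ on the segment is thus $F=2\mathcal A(T)=-\pi a^2S'$. Green's identity with the harmonic function $T-\tau$ gives
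$$TF-2\pi u_0=2\int_0^T\mathcal A\,d\tau=\pi a^2S .$$
Hence $u_0=-a^2(TS)'/2=1$. So $u$ solves (3.3), and Theorem 2 gives (3.7).

It remains to find the limits. The function $\Sigma(T)=\sum_{j\ge1}\sinh^{-2}jT$ obeys the classical identity (Berndt 1989, ch. 14)
$$T\,\Sigma(T)+T^*\Sigma(T^*)=\frac{T+T^*}{6}-1,\qquad TT^*=\pi^2 .$$
As $T\to0$, it follows that $S=\Sigma(T)-\Sigma(2T)=\pi^2/8T^2-1/2T$. The error and its derivative are exponentially small. To the same accuracy,
$$a=\frac{4T}\pi,\qquad\Lambda=\frac\pi T-\frac4\pi,\qquad F=\frac{4\pi}T-\frac8\pi,$$
which gives (3.8). Leibniz's series for $\pi/4$ gives $\beta\to1$.

As $T\to\infty$, the first terms dominate. Then $\Lambda\sim4e^{-T}T^{-1/2}$, $F\sim2\pi/T$ and $\beta\sim T^{-1/2}$. By continuity, every $\Lambda>0$ is attained. ∎

### 3.4 Many Long Channels

Now let the channels be long compared with $R$, with arbitrary positions $x_j$ and depths $d_j$. Put $R_j=\sqrt{2hd_j}/s$ and
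$$\Pi(\eta)=\max\Big\{0,\ \max_j\big[R_j^2-(\eta-x_j)^2\big]\Big\}.$$
Let $C_j$ be the interval, possibly empty, on which the $j$th parabola equals $\Pi$. Denote its length by $w_j$. These intervals are the cells of a power diagram (Aurenhammer 1987), truncated to $|\eta-x_j|\le R_j$.

**Theorem 4.** *In the limit (3.2), far from the channel ends, channel $j$ gains the discharge $ks^2[w_j+o(R)]$ per unit length, on average over any reach of length proportional to $R$.*

*Proof.* Use units of $R$, so that $R_j^2=g_j$. Define
$$u(x)=\min_\eta\,[\Pi(\eta)+(x-\eta)^2].$$
Then $0\le u\le1$ and $u(x_j)\ge g_j$.

The function $\Pi+\eta^2$ is convex, and $x^2-u$ is its Legendre transform evaluated at $2x$. Hence $m=2-u''$ is the image of the measure $2\,d\eta$ under the map $\eta\mapsto\frac12(\Pi+\eta^2)'$. This map sends $C_j$ to $x_j$, and $u(x_j)=g_j$ if $w_j>0$. It fixes the set $\{\Pi=0\}$, on which $u=0$.

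Thus $u$ solves (3.3), and $m$ has density $2w_j$ along line $j$. Theorem 2 and the relation $2hd=s^2R^2$ complete the proof. ∎

Each channel therefore collects what would otherwise have seeped from its own cell. To leading order this has three consequences.

- Two channels a distance $\lambda$ apart compete if and only if $\lambda<R_1+R_2$.
- The shallower of the two runs dry if and only if $\lambda\le|R_1-R_2|$.
- Suppose a channel lies midway between two equal, deeper ones, at a distance $\lambda$ from each that is less than their range. It runs dry if and only if it is shallower by at least $s^2\lambda^2/2h$.

## 4. Discussion

### 4.1 Width of the Subsurface Drainage Area

The undisturbed aquifer carries $ksh$ per unit width. We therefore define the capture width as $\mathcal W=q/(ksh)$. Theorem 3 gives $\mathcal W\sim(d/s)F(\ell/R)$. For large $\ell/R$, this becomes
$$\mathcal W\simeq\sqrt{\frac{8d}h}\;\ell+\frac{8d}{\pi s}. \tag{4.1}$$
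This establishes the linear law of SJKR for long channels, with $c=\sqrt{8d/h}$. For short channels the law fails, because $F$ decreases only logarithmically.

The channel may also start at the exit line and cover a finite part of the seepage face. Let it occupy $L-\ell<y<L$, with $\ell\gg R$, with $\ell/L$ bounded away from 1, and with $Y-L\ge2R$. By (2.2) and (2.3), any reach of length $R$ gains at most $O(khd)$, so the ends are negligible. Theorem 4 holds along every sequence of points far from the ends, and hence uniformly there. Integrating the gain $2ks\sqrt{2syd}$ along the channel gives
$$c\sim\sqrt{\frac{8d}{h_0}}\ \frac{2L}{3\ell}\Big[1-\Big(1-\frac\ell L\Big)^{3/2}\Big]. \tag{4.2}$$
Here $h_0=sL$ is the thickness at the exit line, where $\mathcal W$ is measured.

The width over which the water table responds behaves quite differently. The first few terms of (3.7) give $\beta\approx0.61$ at $\Lambda\approx0.1$ (for $T=3.2$) and $\beta\approx0.90$ at $\Lambda\approx1$ (for $T=1.4$). The limit for infinite length is 1. So the response width is not proportional to $\ell$, and Theorem 1 bounds it independently of $\ell$.

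Nor is $\mathcal W$ the range of competition. For $R\ll\ell\ll y_0$, equation (4.1) gives $\mathcal W\simeq2R\ell/y_0$, which is much smaller than $R$. Channels compete even when they are many capture widths apart.

SJKR simulated a channel with $d=1$ cm and $\ell=40$ cm, and used slopes of 10%. For an illustrative thickness of 5 cm, $R$ is about 32 cm. At such values, $R$ and $\ell$ are hard to tell apart.

### 4.2 Coarsening

To predict a spacing we need an erosion law. Consider a cross-section through finitely many long channels, with discharges given by Theorem 4. Write $\rho_j=R_j^2$, which is proportional to the depth.

We assume that channel $j$ deepens when $w_j>M(\rho_j)$ and fills in when $w_j<M(\rho_j)$. Thus $M$ is the cell width needed to maintain a given depth against infill. We take $M$ to be increasing and continuously differentiable, with
$$\rho M'(\rho)\le\alpha M(\rho)$$
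for some constant $\alpha$. This covers power laws, with or without an erosion threshold. The rates of deepening and infill are otherwise arbitrary.

The function
$$V=\int\Pi\,d\eta-\sum_j\int_0^{\rho_j}M(\rho)\,d\rho$$
satisfies $\partial V/\partial\rho_j=w_j-M(\rho_j)$. It therefore never decreases in time. We call a steady state *stable* if it is a local maximum of $V$. Any other steady state has arbitrarily small perturbations from which it never recovers. A channel is *active* if $w_j>0$.

**Theorem 5.** *In a stable steady state, let two neighbouring active channels $i,j$ be a distance $\lambda$ apart. Either a strip of width $\lambda-R_i-R_j>0$ between them still seeps, or*
$$\frac{R_i+R_j}{4\alpha}\le\lambda\le R_i+R_j . \tag{4.3}$$

*Proof.* Let $x_i<x_j$. If $C_i$ and $C_j$ do not touch, then $\Pi=0$ between them. The gap runs from $x_i+R_i$ to $x_j-R_j$, which is the first alternative. If they touch, their common point lies within both ranges, which gives the upper bound.

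For the lower bound, change $\rho_i$ by $tR_i$ and $\rho_j$ by $-tR_j$, with $t>0$ small. The new $\int\Pi$ is at least the value obtained from any assignment of points to parabolas. Keep the old cells, but move the divide into $C_j$ by $t(R_i+R_j)/2\lambda$. This shows that $\int\Pi$ increases by at least
$$t(w_iR_i-w_jR_j)+\frac{t^2(R_i+R_j)^2}{4\lambda}.$$
In a steady state $M(\rho_i)=w_i$ and $M(\rho_j)=w_j$, so the terms of $V$ linear in $t$ cancel. Moreover $R_i^2M'(\rho_i)\le\alpha w_i\le2\alpha R_i$, and likewise for $j$. Hence $V$ increases by at least
$$t^2(R_i+R_j)\Big[\frac{R_i+R_j}{4\lambda}-\alpha\Big]+o(t^2).$$
At a local maximum the bracket cannot be positive. ∎

A strip that still seeps is open to a new channel. A sufficiently shallow one started there has $w=2\sqrt\rho$, and so it grows if, for example, $M\propto\rho^\alpha$ with $\alpha>1/2$. Once no such strip remains, (4.3) holds for all neighbours. For equal depths it reads
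$$\frac1{4\alpha}\,\frac{\sqrt{8hd}}s\le\lambda\le\frac{\sqrt{8hd}}s . \tag{4.4}$$
Crowded arrays are thus unstable and wide gaps can fill, which are the two processes SJKR observed. The resulting spacing, however, is set by channel depth rather than length.

At the two beaches studied by SJKR, the slopes were 10–12% and 4%, and the spacings were about 0.4 m and 1 m. The product $\lambda s$ is near 4 cm at both, as (4.4) would suggest for similar values of $hd$. This is not a test of the theory, since $hd$ is not known at those sites.

## 5. Conclusions

A shallow channel on a gently sloping seepage face dries a zone of half-width at most about $\sqrt{2hd}/s$. This follows from the three-dimensional free-surface equations. One explicit function gives the discharge for every ratio of the channel length to this range, and it fixes the constant in the linear capture law. Long parallel channels divide the seepage according to a power diagram. In a stable array, competing channels are spaced at a distance comparable to the same range.

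These results have definite limits. Theorems 2–4 are asymptotic in the sense of (3.2), and we have not obtained a rate of convergence. Laboratory channels are at best marginally in this regime, and capillarity may matter for them. Finite range is proved only below the exit line. Theorem 5 assumes a local erosion law and concerns steady states, so it does not give the speed of coarsening. An experiment that varies depth and length independently would distinguish (4.4) from a spacing proportional to length.
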